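\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sk}{\mathcal{S}^k}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diag}{diag}

\title{Entrance Laws for the Replicator Coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The replicator coalescent of Kyprianou, Pe\~naloza and Rogers is a death chain of blocks of $k$ types with type-dependent pairwise mergers. When it starts from $N$ blocks, its type proportions are known to follow a replicator equation while the number of blocks remains of order $N$. We show that they do so down to $m$ blocks, for all $1\le m\le N$ and with the optimal error $m^{-1/2}$, if and only if the replicator flow expands at less than half the rate at which the population decays. This criterion is met under the standing assumption of those authors. We prove their three conjectures on entrance laws whenever the attracting rest point is stable, and find the exact condition for their bottleneck conjecture, which can fail otherwise. Finally, we determine all entrance laws for several classes of rates, including all positive rates with an interior evolutionarily stable state and all positive rates with two types.

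\medskip
\noindent{\bf Key words:} coalescent, coming down from infinity, entrance law, replicator equation.

\medskip
\noindent{\bf MSC 2020:} 60J27, 60J50, 60J90.
\end{abstract}

\section{Introduction}

Our subject is the descent from infinity of the {\it replicator coalescent}, a multi-type version of Kingman's death chain introduced in \cite{KPR}. There are $k\ge2$ types of block and a matrix $C=(C_{i,j})$ of non-negative rates. The vector of block numbers $(n(t),t\ge0)$ is a Markov chain on $\mathbb N^k_*=\mathbb N_0^k\setminus\{0\}$, with law $\PP_\eta$ when started from $\eta$, which moves as follows.
\begin{itemize}
\item Each pair of blocks of type $i$ becomes one block of type $i$ at rate $C_{i,i}$.
\item For $i\ne j$, each block of type $i$ absorbs each block of type $j$ at rate $C_{i,j}$.
\end{itemize}
Put $B_{i,i}=C_{i,i}/2$ and $B_{i,j}=C_{j,i}$ for $i\neq j$, so that $A=-B$ is the payoff matrix of \cite{KPR}. The chain jumps from $n$ to $n-e_i$ at rate
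\begin{equation}\label{rates}
q_i(n)=n_i\big([Bn]_i-B_{i,i}\big).
\end{equation}

We write $|\cdot|$ for the $L^1$ norm and $\norm{\cdot}$ for the Euclidean norm and its operator norm. Let $\Sk=\{x\in[0,1]^k:|x|=1\}$, let $\Sk_+$ consist of its points with positive entries, and put $\arg(v)=v/|v|$. The total number of blocks and the type proportions are $\sigma(t)=|n(t)|$ and $r(t)=\arg(n(t))$. We call $s=\int_0^t\sigma$ the {\it dilated time}, write $t=\tau(s)$ for the inverse map, and set
\[
R(s)=r(\tau(s)),\qquad \gamma_m=\inf\{t>0:\sigma(t)\le m\},\qquad \Gamma_m=\tau^{-1}(\gamma_m).
\]
If $\gamma_m=\infty$, then $r(\gamma_m)$ means the final value of $r$. The {\it replicator equation} is
\begin{equation}\label{rep}
\dot x_i=x_i\big(\beta(x)-[Bx]_i\big),\qquad \beta(x)=x^TBx,
\end{equation}
and its flow on $\Sk$ is denoted by $(\phi_s,s\in\mathbb R)$. The standing assumption in \cite{KPR} is that solutions from $\Sk_+$ converge to $x^*=A^{-1}\mathbf 1/\mathbf 1^TA^{-1}\mathbf 1\in\Sk$. In that case $Bx^*$ is a positive multiple of $\mathbf 1$, so the following hypothesis holds.
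\begin{itemize}
\item[(H)] There is $x^*\in\Sk$, with $\min_i[Bx^*]_i>0$, such that $\phi_s(r)\to x^*$ as $s\to\infty$ for all $r\in\Sk_+$.
\end{itemize}

\begin{definition}
As in \cite{KPR}, a sequence $(\eta^N)$ tends to $(r_0,0)$ if $|\eta^N|=N$ and $\arg(\eta^N)\to r_0$. An entrance law is a law $\QQ$ for a c\`adl\`ag process $(n(t),t>0)$ on $\mathbb N^k_*$ which is Markov with rates \eqref{rates} and has $\sigma(0+)=\infty$. We write $\PP_{\eta^N}\Rightarrow\QQ$ if, for every $t>0$, the law of $(n(t'),t'\ge t)$ converges in total variation.
\end{definition}

By the Markov property and Scheff\'e's lemma, this convergence is equivalent to that of the mass function of $n(t)$ for every $t>0$.

The main theorem of \cite{KPR} says that, under its standing assumption, if $(\eta^N)$ tends to $(r_0,0)$ with $r_0\in\Sk_+$, then for every fixed $T$,
\begin{equation}\label{old}
\lim_{N\to\infty}\EE_{\eta^N}\Big[\sup_{s\le T}|R(s)-\phi_s(r_0)|\Big]=0 .
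\end{equation}
By dilated time $T$ the population has only dropped by a bounded factor, whereas the whole descent takes dilated time of order $\log N$. This leaves three questions.
\begin{itemize}
\item[(1)] For how long, and how accurately, does $R$ follow the replicator equation?
\item[(2)] Does $\PP_{\eta^N}$ converge to an entrance law?
\item[(3)] What are all the entrance laws?
\end{itemize}
Question (2) is the subject of the three conjectures in \cite{KPR}, which are stated for positive rates. Conjecture 1 is that an entrance law exists for each $r_0\in\Sk_+$. Conjecture 2 is that $x^*$ is a bottleneck, in the sense that $r(\gamma_m)\to x^*$ as $N\to\infty$ and then $m\to\infty$. Conjecture 3 is that there is convergence on the Skorokhod space exactly when $r_0=x^*$. We know of no previous progress on them.

Several earlier ideas lie behind our approach. Comparison with an ODE started from infinity goes back to \cite{BBL}. The closest work in method is that of Bansaye \cite{Ban}, who changes coordinates so as to make the flow non-expansive and thereby classifies the descent of two-dimensional competitive Lotka--Volterra diffusions. A different multi-type birth and death process is started from infinity by coupling in \cite{BEG}. Long-time estimates and couplings for density-dependent chains near a stable equilibrium appear in \cite{Pro,BBLu}. For growing urns and stochastic approximations, shadowing by one trajectory under a bound on the expansion rate is studied in \cite{BH,Ben}, and the threshold $1/2$ is familiar from Friedman's urn \cite{Fre}. In our setting the population shrinks, so the relative noise increases until it is of order one, and we need to identify the exact law of the chain rather than its fluid limit alone.

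\section{Main results}

We measure errors in the Hellinger distance $d(v,w)=\norm{\sqrt v-\sqrt w}$ on $[0,\infty)^k$. Here and below, roots, squares and integer parts of vectors are taken entrywise. On $\Sk$ we have $|x-x'|\le 2d(x,x')$. The classical substitution $u=\sqrt x$ (see \cite{HS}) turns \eqref{rep} into
\begin{equation}\label{sphere}
\dot u_i=\tfrac12u_i\big(\beta(u^2)-[Bu^2]_i\big),
\end{equation}
which defines a smooth flow $\Psi_s$ on the whole unit sphere. Along a solution $x$ of \eqref{rep}, let $U(s,s')=D\Psi_{s'-s}(\sqrt{x(s)})$, a linear map between tangent spaces of the sphere.

\begin{definition}
For $\kappa\in(0,1]$, a solution $x$ of \eqref{rep} is $\kappa$-subcritical on an interval if, for all $s\le s'$ in that interval,
\begin{equation}\label{sub}
\min_i[Bx(s)]_i\ge\kappa\quad\text{and}\quad
\norm{U(s,s')}\le\frac1\kappa\exp\Big(\frac12\int_s^{s'}\beta(x)-\kappa(s'-s)\Big).
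\end{equation}
It is subcritical if this holds for some $\kappa$.
\end{definition}

The population decays at rate $\beta$ in dilated time, so the noise in the proportions grows at rate $\beta/2$. Condition \eqref{sub} asks that the flow amplify old errors more slowly than this. For a rest point $z$ with $\min_i[Bz]_i>0$, let $\lambda(z)$ be the largest real part of an eigenvalue of the linearisation of \eqref{sphere} at $\sqrt z$, on the tangent space. We call $z$ {\it subcritical}, {\it critical} or {\it supercritical} according as $\lambda(z)$ is smaller than, equal to or larger than $\beta(z)/2$. A solution converging to $z$ is subcritical exactly when $z$ is (Lemma \ref{rest}).

Our first result extends \eqref{old} to the whole descent.

\begin{theorem}\label{T1}
Let $r_0\in\Sk_+$ and $x(s)=\phi_s(r_0)$, and suppose that $\inf_{s\ge0}\min_i[Bx(s)]_i>0$, which is automatic for positive rates. Let $|\eta^N|=N$ and $|\eta^N-Nr_0|=O(\sqrt N)$. Then there is a constant $K$ such that
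\begin{equation}\label{new}
\EE_{\eta^N}\Big[\sup_{s\le\Gamma_m}d\big(R(s),x(s)\big)\Big]\le\frac K{\sqrt m}\qquad\text{for all }1\le m\le N
\end{equation}
if and only if $x$ is subcritical on $[0,\infty)$. The bound can never be improved to $o(m^{-1/2})$. Under {\rm (H)}, \eqref{new} holds for every $r_0\in\Sk_+$.
\end{theorem}

We turn to question (2). Under (H), call $r_0\in\Sk_+$ {\it regular} if $\phi_s(r)\to x^*$ as $s\to\infty$ and $r\to r_0$ jointly. Every $r_0$ is regular if $x^*$ is Lyapunov stable. In particular this is so if $x^*$ is an evolutionarily stable state (ESS), since an ESS is asymptotically stable \cite[Theorem 7.2.4]{HS}.

\begin{theorem}\label{T2}
Assume {\rm (H)}. There is an entrance law $\PP^*$, under which $t\,n(t)\to x^*/\beta(x^*)$ almost surely as $t\downarrow0$, with the following properties. Let $(\eta^N)$ tend to $(r_0,0)$, where $r_0\in\Sk_+$. Suppose either that $r_0$ is regular, or that $|\arg(\eta^N)-r_0|=O(N^{-\alpha})$ for some $\alpha>0$. Then:
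\begin{itemize}
\item[(a)] $\PP_{\eta^N}\Rightarrow\PP^*$;
\item[(b)] $\lim_{m\to\infty}\lim_{N\to\infty}\EE_{\eta^N}[|r(\gamma_m)-x^*|]=0$;
\item[(c)] $\lim_{m\to\infty}\limsup_{N\to\infty}\EE_{\eta^N}[\sup_{s\le\Gamma_m}|R(s)-\phi_s(r_0)|]=0$;
\item[(d)] $(r,\sigma^{-1})$ converges weakly on the Skorokhod space of paths from $[0,\infty)$ to $\Sk\times[0,1]$ if and only if $r_0=x^*$.
\end{itemize}
Conversely, if $r_0$ is not regular, then (a), (b) and (c) all fail along some sequence tending to $(r_0,0)$. There is a positive matrix $C$ which satisfies the standing assumption of \cite{KPR} and has a point that is not regular.
\end{theorem}

Thus all three conjectures are true when $x^*$ is stable, even if some rates vanish. The entrance law does not depend on $r_0$. In particular, for positive rates, the type of the terminal block has a limit law which is the same for all $r_0$. Under (H) alone, the conjectures hold along all sequences whose proportions converge at a polynomial rate.

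There are other entrance laws besides $\PP^*$. To describe them we use the Lotka--Volterra equation
\begin{equation}\label{LV}
\dot v_i=-v_i[Bv]_i ,
\end{equation}
whose flow on $[0,\infty)^k$ is denoted by $V_t$. Its dilated time is $s=\int|v|\,\dd t$. As a function of $s$, the direction $\arg(v)$ solves \eqref{rep}, and
\begin{equation}\label{mass}
\frac{\dd}{\dd s}\log|v|=-\beta(\arg v),\qquad \frac{\dd}{\dd t}\frac1{|v|}=\beta(\arg v).
\end{equation}
We call $v$ $\kappa$-subcritical when this solution of \eqref{rep} is. Let $\cY_\kappa$ be the compact set of $y\in\Sk$ for which $(\phi_s(y),s\le0)$ is $\kappa$-subcritical, and let $\cY=\bigcup_\kappa\cY_\kappa$. By \eqref{mass}, the solution of \eqref{LV} through $y\in\cY$ explodes backwards after a finite time $T^y$. We write it as $(v^y(t),t>0)$, with $|v^y(0+)|=\infty$ and $v^y(T^y)=y$. Finally, for $|w|\ge1$, let $\pi(w)$ be the point at which the solution from $w$ meets $\Sk$. For positive rates this point always exists.

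\begin{theorem}\label{T3}
For each $y\in\cY$ there is exactly one entrance law $\PP^y$ such that
\begin{equation}\label{follow}
\sup_{t>0}\EE^y\big[d(n(t),v^y(t))^2\big]<\infty,
\end{equation}
and these laws are distinct. Suppose that $C_{i,j}>0$ for all $i,j$ and that one of the following holds:
\begin{itemize}
\item[(i)] $h^TAh\le0$ whenever $\mathbf 1^Th=0$, as is the case if there is an ESS in $\Sk_+$;
\item[(ii)] $C$ is symmetric, and \eqref{rep} has finitely many rest points, none of them critical;
\item[(iii)] $k=2$.
\end{itemize}
Then every entrance law equals $\int\PP^y\mu(\dd y)$ for a unique probability measure $\mu$ on $\cY$. In case (i) we have $\cY=\Sk$, and for any states with $|\eta^N|\to\infty$, the laws $\PP_{\eta^N}$ converge if and only if $\pi(\eta^N)$ has a limit $y$, in which case $\PP_{\eta^N}\Rightarrow\PP^y$. In cases (ii) and (iii), $y\in\cY$ if and only if $\lim_{s\to-\infty}\phi_s(y)$ is a subcritical rest point.
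\end{theorem}

As an example, take $k=2$, $C_{1,1}=C_{2,2}=2$ and $C_{1,2}=C_{2,1}=c>0$. Then $\dot x_1=(c-1)x_1(1-x_1)(2x_1-1)$, and the midpoint has $\lambda=(c-1)/2$ and $\beta=(c+1)/2$. For $c<3$ the extremal entrance laws form an interval, even though the midpoint is repelling when $c>1$. For $c\ge3$ there are only two, the single-type Kingman chains, and the process cannot come down from infinity with both types present.

The proofs are arranged as follows. Section \ref{Scomp} shows that at most one entrance law can stay within bounded distance of a given solution of \eqref{LV}. Section \ref{Ssemi} shows that the chain does stay within bounded distance of a subcritical solution, and Theorem \ref{T1} is deduced in Section \ref{S1}. The laws $\PP^y$ are built in Section \ref{Sent}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S2} and \ref{S3}, and Section \ref{Srem} records what remains open.

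Throughout, $\overline B=\max_{i,j}B_{i,j}$. The letters $K$ and $c$ denote positive constants which may change from line to line. In the lemmas they depend only on $B$ and on the named parameters, such as $\kappa$ and $L$. We often use the elementary bounds
\begin{equation}\label{dist}
\begin{gathered}
\big|\sqrt{|v|}-\sqrt{|w|}\big|\le d(v,w)\le\sqrt{|v-w|},\qquad
d(\arg v,\arg w)\le \frac{2d(v,w)}{\sqrt{|v|}},\\
|v-w|\le d(v,w)\big(2\sqrt{|v|}+d(v,w)\big).
\end{gathered}
\end{equation}

\section{Stochastic comparison with independent deaths}\label{Scomp}

Over the time it takes for the population to halve, the replicator coalescent is comparable to a system of blocks that die independently. This gives two nearby copies a fixed chance of meeting.

\begin{lemma}\label{overlap}
For all $\kappa,L>0$ there are $\delta>0$ and $N_0$ with the following property. Let $v$ solve \eqref{LV} on $[0,T]$, with $|v(0)|=N\ge N_0$, $|v(T)|=N/2$ and $\min_i[Bv]_i\ge\kappa|v|$ throughout. If $d(\eta,v(0))\le L$ and $d(\eta',v(0))\le L$, then the laws of $n(T)$ under $\PP_\eta$ and $\PP_{\eta'}$ are at total variation distance at most $1-\delta$.
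\end{lemma}

\begin{proof}
By \eqref{mass}, $1/\overline B\le NT\le1/\kappa$. Under $\widetilde\PP_\eta$, let each block of type $i$ die independently at rate $[Bv(t)]_i\in[\kappa N/2,\overline BN]$, and let $p_i(t)$ be its survival probability. Then $v_i(t)=p_i(t)v_i(0)$, and $p_i(T)$ lies in a fixed compact subset of $(0,1)$. The $n_i(T)$ are independent binomial variables with parameters $\eta_i$ and $p_i(T)$.

We have $|\sqrt{\eta_i}-\sqrt{\eta_i'}|\le2L$. If $\eta_i$ exceeds a large constant, the de Moivre--Laplace local limit theorem shows that the binomial laws for $\eta_i$ and $\eta'_i$ both give mass at least $c/\sqrt{\eta_i}$ to each integer within $\sqrt{\eta_i}$ of $\eta_ip_i(T)$. Otherwise both give mass at least $c$ to zero. Taking products, there is $\delta_1>0$ such that, for every set $F$,
\begin{equation}\label{binom}
\widetilde\PP_\eta(n(T)\in F)+\widetilde\PP_{\eta'}(n(T)\notin F)\ge5\delta_1 .
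\end{equation}

Under $\widetilde\PP_\eta$, the process $n_i(t)/p_i(t)$ is a martingale with variance at most $KN$. Also $|\eta-v(0)|\le K\sqrt N$. By Doob's inequality we can fix $K_1$ so that $\zeta=\inf\{t:|n(t)-v(t)|>K_1\sqrt N\}$ has $\widetilde\PP_\eta(\zeta\le T)\le\delta_1$. Write
\[
q_i(n(t))=(1+\epsilon_i(t))\,n_i(t)[Bv(t)]_i,\qquad
\epsilon_i(t)=\frac{[B(n(t)-v(t))]_i-B_{i,i}}{[Bv(t)]_i}.
\]
Before $\zeta$ we have $|\epsilon_i|\le K/\sqrt N\le1/2$, if $N_0$ is large. Let $\widetilde M_i$ be the number of type $i$ deaths, compensated under $\widetilde\PP_\eta$. On $\{\zeta>T\}$, the logarithm of the likelihood ratio of $\PP_\eta$ to $\widetilde\PP_\eta$ up to time $T$ is
\[
\sum_i\int_0^T\log(1+\epsilon_i(t-))\,\dd\widetilde M_i(t)
+\sum_i\int_0^T\big(\log(1+\epsilon_i)-\epsilon_i\big)n_i[Bv]_i\,\dd t .
\]
Since $\sum_i\int_0^Tn_i[Bv]_i\,\dd t\le KN$, the second term is bounded by $K$, and the first term, stopped at $\zeta$, has second moment at most $K$. Hence the likelihood ratio is at least $c$ outside an event of $\widetilde\PP_\eta$-probability $2\delta_1$. It follows that $\PP_\eta(n(T)\in F)\ge c(\widetilde\PP_\eta(n(T)\in F)-2\delta_1)$ for all $F$, and likewise for $\eta'$. With \eqref{binom}, this proves the lemma for $\delta=c\delta_1$.
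\end{proof}

\begin{cor}\label{unique}
For $y\in\cY$, at most one entrance law satisfies \eqref{follow}.
\end{cor}

\begin{proof}
Take two such laws, and let $K$ bound \eqref{follow} for both. Fix $t>0$, $L>0$ and $J\in\mathbb N$, and take $\delta,N_0$ from Lemma \ref{overlap}. Choose $t_0<\dots<t_{2J}\le t\wedge T^y$ with $|v^y(t_{j+1})|=|v^y(t_j)|/2\ge N_0$. Couple the two chains at these times, using a maximal coupling of the transition probabilities at each step.

Call $j<2J$ good if both chains are within distance $L$ of $v^y(t_j)$ at time $t_j$. Each index fails to be good with probability at most $2K/L^2$. So there are fewer than $J$ good indices with probability at most $4K/L^2$. After each good index the chains agree with conditional probability at least $\delta$, and once they agree they stay together. The two laws of $n(t)$ are therefore within $4K/L^2+(1-\delta)^J$ in total variation. Let $J\to\infty$ and then $L\to\infty$.
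\end{proof}

\section{Semimartingale representation in square-root coordinates}\label{Ssemi}

In the coordinates $u=\sqrt v$, equation \eqref{LV} reads $\dot u=G(u)$, where $G_i(u)=-\frac12u_i[Bu^2]_i$. Its flow $\Phi_t$ is defined on $\mathbb R^k$ for $t\ge0$, does not increase the norm, and satisfies $\Phi_t(\varrho u)=\varrho\,\Phi_{\varrho^2t}(u)$ for $\varrho>0$. On the ball of radius $\sqrt N$ the field $G$ is $KN$-Lipschitz, so
\begin{equation}\label{lip}
d(V_t(w),V_t(w'))\le e^{KNt}d(w,w')\qquad\text{if }|w|,|w'|\le N .
\end{equation}
The advantage of these coordinates is that the noise has bounded size at every scale, even when some types are rare.

\begin{lemma}\label{onestep}
For each $L>0$ there is $K$ such that, for all $\eta\in\mathbb N^k_*$,
\[
\EE_\eta\Big[\sup_{t\le L/|\eta|}d(n(t),V_t(\eta))^4\Big]\le K .
\]
\end{lemma}

\begin{proof}
For $n_i\ge1$, the jump of $\sqrt{n_i}$ has size $\delta_i=\sqrt{n_i}-\sqrt{n_i-1}\le n_i^{-1/2}$, and $2\sqrt{n_i}\,\delta_i=1+\delta_i^2$. Thus $|n_i\delta_i-\sqrt{n_i}/2|\le1/2$, and \eqref{rates} gives
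\[
|q_i(n)\delta_i+G_i(\sqrt n)|\le K|n|,\qquad q_i(n)\delta_i^2\le K|n| .
\]
For $n_i=0$ both $q_i(n)$ and $G_i(\sqrt n)$ vanish. Therefore
\[
\sqrt{n(t)}=\sqrt\eta+\int_0^tG(\sqrt{n(t')})\,\dd t'+E(t)+M(t),
\]
where $\norm{E(t)}\le K|\eta|t$ and each $M_i$ is a martingale with jumps bounded by one and $\langle M_i\rangle_t\le K|\eta|t$. The Burkholder--Rosenthal inequality bounds $\EE_\eta[\sup_{t\le L/|\eta|}\norm{M(t)}^4]$ by a constant. Both $\sqrt{n(t)}$ and $\Phi_t(\sqrt\eta)$ stay in the ball of radius $\sqrt{|\eta|}$, so Gr\"onwall's lemma finishes the proof.
\end{proof}

Next we show that subcriticality makes the flow contract in real time.

\begin{lemma}\label{contract}
For each $\kappa$ there are $\theta\in(0,1/4]$ and $\varepsilon_0\in(0,1]$ with the following property. If $v$ is $\kappa$-subcritical on $[0,T]$, $|v(T)|=\theta|v(0)|$ and $d(w,v(0))\le\varepsilon_0\sqrt{|v(0)|}$, then
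\[
d(V_T(w),v(T))\le\tfrac12d(w,v(0)).
\]
\end{lemma}

\begin{proof}
By scaling we may take $|v(0)|=1$. For $u$ on the sphere put
\[
a(s,u)=\int_0^s\beta(\Psi_{s'}(u)^2)\,\dd s',\qquad h(s,u)=\int_0^se^{a(s',u)}\,\dd s'.
\]
By \eqref{mass}, for $\varrho>0$,
\begin{equation}\label{polar}
\Phi_{\varrho^{-2}h(s,u)}(\varrho u)=\varrho\, e^{-a(s,u)/2}\,\Psi_s(u).
\end{equation}
We evaluate everything at $u=\sqrt{v(0)}$, with $s$ at most the dilated time $S$ corresponding to $T$. Since $\beta\ge\kappa$ along the solution, the function $g(s)=\exp(a(s,u)/2-\kappa s/4)$ satisfies $g\ge1$ and $g'\ge\kappa g/4$. Hence $\int_0^sg\le Kg(s)$, and \eqref{sub} gives in turn
\[
\norm{D\Psi_s}\le Kg,\qquad \norm{\nabla_ua}\le Kg,\qquad h\le Ke^{a},\qquad\norm{\nabla_uh}\le Kge^{a}.
\]
Differentiate \eqref{polar} in $(\varrho,u)$ at $\varrho=1$, with $s=S$ fixed. As $\norm{G(\Phi_T(u))}\le Ke^{-3a/2}$, we obtain
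\[
\norm{D\Phi_T(u)}\le e^{-a/2}\big(1+\norm{\nabla_ua}+\norm{D\Psi_S}\big)+Ke^{-3a/2}\big(h+\norm{\nabla_uh}\big)\le Ke^{-\kappa S/4}.
\]
Now $S\ge\log(1/\theta)/\overline B$, so we can fix $\theta$ to make this at most $1/4$. Since $T\le1/(\kappa\theta)$, the second derivatives of $\Phi_T$ are bounded by a constant on the ball of radius $2$. Thus $\norm{D\Phi_T}\le1/2$ on a ball of some fixed radius $\varepsilon_0$ about $u$.
\end{proof}

Together, the last two lemmas keep the error bounded through any number of scales.

\begin{lemma}\label{track}
Let $v$ be $\kappa$-subcritical on $[0,T]$, with $|v(T)|\ge1$, and let $d(\eta,v(0))\le L$. Let $0=t_0<\dots<t_J\le T$ be all the times at which $|v|$ takes a value $N_j=\theta^j|v(0)|$, and put $t_{J+1}=T$. Then
\[
D_j=\sup_{t_j\le t\le t_{j+1}}d(n(t),v(t))\quad\text{satisfies}\quad\EE_\eta[D_j^2]\le K,\qquad 0\le j\le J,
\]
where $K$ depends only on $B$, $\kappa$ and $L$.
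\end{lemma}

\begin{proof}
Put $d_j=d(n(t_j),v(t_j))$. Let $J^*$ be the first $j\le J$ with $d_j>\varepsilon_0\sqrt{N_j}$, or $\infty$ if there is none. By \eqref{mass}, $t_{j+1}-t_j\le1/(\kappa\theta N_j)$, and on $\{J^*>j\}$ we have $\sigma(t_j)\le4N_j$. By Lemma \ref{onestep} and the Markov property,
\[
\xi_j=\mathbf 1_{\{J^*>j\}}\sup_{t_j\le t\le t_{j+1}}d\big(n(t),V_{t-t_j}(n(t_j))\big)
\]
has $\EE_\eta[\xi_j^4]\le K$. On $\{J^*>j\}$, \eqref{lip} gives $D_j\le Kd_j+\xi_j$, and for $j<J$ Lemma \ref{contract} gives $d_{j+1}\le d_j/2+\xi_j$. Induction with Minkowski's inequality yields $\EE_\eta[d_j^4;J^*\ge j]\le K$, and so $\EE_\eta[D_j^2;J^*>j]\le K$.

On $\{J^*=i\}$ with $i\le j$, the monotonicity of $\sigma$ and $|v|$ gives $D_j\le\sqrt{\sigma(t_i)}+\sqrt{N_i}\le Kd_i$. Hence
\[
\EE_\eta[D_j^2;J^*=i]\le K\EE_\eta[d_i^4;J^*=i]/N_i\le K/N_i .
\]
The $N_i$ are geometric and at least one, so the sum over $i$ is bounded.
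\end{proof}

\begin{cor}\label{dilated}
In the setting of Lemma \ref{track}, let $x(s)=\phi_s(\arg v(0))$ and $4|v(T)|\le m\le|v(0)|$. Let $s_m$ be the dilated time at which $|v|=m$. Then
\[
\EE_\eta\Big[\sup_{s\le\Gamma_m}d(R(s),x(s))\Big]\le\frac K{\sqrt m}\qquad\text{and}\qquad\PP_\eta(|\Gamma_m-s_m|>K)\le\frac K{\sqrt m}.
\]
\end{cor}

\begin{proof}
Let $t_-$ and $t_+$ be the first times at which $|v|\le4m$ and $|v|\le m/4$. By Lemma \ref{track} and Chebyshev's inequality, $t_-\le\gamma_m\le t_+$ outside an event of probability $K/m$. The variable
\[
Z=\sum_{j:\,N_j\ge m/4}\Big(\frac{D_j}{\sqrt{N_j}}+\frac{D_j^2}{N_j}\Big)
\]
has mean at most $K/\sqrt m$. By \eqref{dist} and the bound $t_{j+1}-t_j\le K/N_j$, for all $t\le t_+$,
\[
d(r(t),\arg v(t))\le KZ,\qquad\Big|\int_0^t\sigma-\int_0^t|v|\Big|\le KZ .
\]
Now $r(t)=R(\int_0^t\sigma)$ and $\arg v(t)=x(\int_0^t|v|)$. Also $\sqrt{x(s)}$ is Lipschitz in $s$, and $d\le\sqrt2$ on $\Sk$. This proves the first claim. The second follows because $\int_{t_-}^{t_+}|v|\le(\log16)/\kappa$.
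\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S1}

We first relate subcriticality to rest points. We shall use the following observation several times. If a $\kappa$-subcritical solution is extended by an interval of length at most $\ell$ on which $\min_i[Bx]_i\ge\kappa_0>0$, then the result is $\kappa'$-subcritical, with $\kappa'$ depending only on $B,\kappa,\kappa_0,\ell$.

\begin{lemma}\label{rest}
Let $z$ be a rest point with $\min_i[Bz]_i>0$.
\begin{itemize}
\item[(i)] If $z$ is subcritical, there are $\kappa$ and a neighbourhood $\cO$ of $z$ such that every solution is $\kappa$-subcritical on any interval which it spends in $\cO$.
\item[(ii)] A solution tending to $z$ as $s\to\infty$, or as $s\to-\infty$, is subcritical on the corresponding half-line if and only if $z$ is subcritical.
\item[(iii)] Under {\rm (H)}, $\lambda(x^*)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
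By the spectral radius formula and continuity, for each $\varepsilon>0$ there are $S>0$ and a geodesic ball about $\sqrt z$ on which
\begin{equation}\label{local}
\norm{D\Psi_S}\le e^{(\lambda(z)+\varepsilon)S}.
\end{equation}
Part (i) follows from the chain rule and the continuity of $\beta$.

The support of a solution tending to $z$ is constant and contains that of $z$, so $\min_i[Bx]_i>0$ along it. Hence (i) gives the `if' part of (ii). For the converse, let $s\to\pm\infty$ in \eqref{sub} with $s'-s=S$ fixed. This gives $\norm{D\Psi_S(\sqrt z)}\le\kappa^{-1}e^{(\beta(z)/2-\kappa)S}$ for all $S$, so $\lambda(z)<\beta(z)/2$.

For (iii) we use the centre-stable manifold theorem \cite[Theorem III.7]{Shub}. It states that the points whose forward orbits under a diffeomorphism remain in a small neighbourhood of a fixed point lie in a $C^1$ disc, whose dimension is the number of eigenvalues of modulus at most one. If $\lambda(x^*)>0$, this disc for $\Psi_1$ at $\sqrt{x^*}$ is a null set of the sphere. Every point attracted to $\sqrt{x^*}$ lies in one of its preimages under $\Psi_1,\Psi_2,\dots$, so these points form a null set. This contradicts (H).
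\end{proof}

We also need Kurtz's central limit theorem \cite[Chapter 11]{EK}, in the following form. Suppose that a chain jumps from $n$ to $n-e_i$ at rate $Nf_i(n/N)+O(1)$, and that $n(0)/N\to z(0)$. Let $z$ and $z^N$ solve $\dot z=-f(z)$ from $z(0)$ and $n(0)/N$, and let $f$ be smooth near $z([0,S])$. Then
\begin{equation}\label{clt}
\sqrt N\Big(\frac{n(S)}N-z^N(S)\Big)\to\int_0^SP(s,S)\diag\big(\sqrt{f(z(s))}\big)\,\dd W(s)
\end{equation}
in law. Here $P(s,S)$ is the derivative of the flow along $z$, and $W$ is a Brownian motion in $\mathbb R^k$. Centring at $z^N$ instead of $z$ changes nothing in the usual proof, which linearises the drift and applies the martingale central limit theorem.

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $x$ is subcritical. Since $r_0\in\Sk_+$, the distance $d(\eta^N,Nr_0)$ is bounded. Apply Corollary \ref{dilated} to the solution from $Nr_0$, stopped on $\Sk$. This gives \eqref{new} for $m\ge4$, and smaller $m$ are trivial. Under (H), $x$ is subcritical by Lemma \ref{rest}.

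For the converse, put $a(s)=\int_0^s\beta(x)$ and fix $S>0$. The chain $n\circ\tau$ has rates $q_i(n)/|n|$, so \eqref{clt} applies with $f_i(z)=z_i[Bz]_i/|z|$ and $z(s)=e^{-a(s)}x(s)$. The map $\chi(z)=\sqrt{\arg z}$ is smooth on the open orthant and carries this flow to $\Psi$. If $\Pi_s$ is the orthogonal projection onto the tangent space at $\sqrt{x(s)}$, then
\[
D\chi(z(s))\diag\big(\sqrt{f(z(s))}\big)=\tfrac12e^{a(s)/2}\,\Pi_s\diag\big(\sqrt{Bx(s)}\big).
\]
Pass to a subsequence along which the bounded sequence $\sqrt N(z^N(S)-z(S))$ converges. Then $\sqrt N(\sqrt{R(S)}-\sqrt{x(S)})$ tends in law to a Gaussian vector $Z_S$. The entries of $Bx(s)$ are bounded below, so
\begin{equation}\label{lower}
(\EE\norm{Z_S})^2\ge c\operatorname{tr}\operatorname{Cov}(Z_S)\ge c\int_0^Se^{a(s)}\norm{U(s,S)}^2\,\dd s,
\end{equation}
with constants independent of $S$. Take $m=\lfloor Ne^{-a(S)}/2\rfloor$, so that $\PP_{\eta^N}(\Gamma_m\ge S)\to1$. By Fatou's lemma, along the subsequence,
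\[
\liminf_N\sqrt m\;\EE_{\eta^N}\Big[\sup_{s\le\Gamma_m}d(R(s),x(s))\Big]\ge 2^{-1/2}e^{-a(S)/2}\,\EE\norm{Z_S}>0 .
\]
This shows that the order $m^{-1/2}$ cannot be improved. If \eqref{new} holds, it also shows, with \eqref{lower}, that $\widetilde U(s,S)=e^{-(a(S)-a(s))/2}U(s,S)$ satisfies
\[
\int_0^S\norm{\widetilde U(s,S)}^2\,\dd s\le K\qquad\text{for all }S.
\]

We finish with an argument of Barbashin \cite{Bar}. We have $\widetilde U(s,S)=\widetilde U(s',S)\widetilde U(s,s')$, and $\norm{\widetilde U(s,s')}\le K$ for $0\le s'-s\le1$. Taking squared norms and integrating over $s'\in[s,s+1]$ shows that $\widetilde U$ is uniformly bounded. Integrating instead over $s'\in[s,S]$ then gives $(S-s)\norm{\widetilde U(s,S)}^2\le K$. So $\norm{\widetilde U(s,S)}\le1/2$ once $S-s$ exceeds a fixed constant. Iterating, $\widetilde U$ decays exponentially, which is \eqref{sub}.
\end{proof}

\section{Construction of entrance laws}\label{Sent}

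Let $\cN_\kappa$ be the set of $w$ with $|w|\ge1$ whose solution of \eqref{LV} reaches $\Sk$ at a finite time $T(w)$ and is $\kappa$-subcritical on $[0,T(w)]$.

\begin{lemma}\label{build}
For each $y\in\cY$ there is a unique entrance law $\PP^y$ satisfying \eqref{follow}. Moreover:
\begin{itemize}
\item[(i)] if $w^N\in\cN_\kappa$, $|w^N|\to\infty$, $\pi(w^N)\to y$ and $d(\eta^N,w^N)$ is bounded, then $y\in\cY_\kappa$ and $\PP_{\eta^N}\Rightarrow\PP^y$;
\item[(ii)] for all $t>0$ and $\nu\in\mathbb N^k_*$, the map $y\mapsto\PP^y(n(t)=\nu)$ is continuous on $\cY_\kappa$;
\item[(iii)] under $\PP^y$, $\pi(n(t))\to y$ in probability as $t\downarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take sequences as in (i). The solution from $w^N$ reaches $\Sk$ after a dilated time $S_N\ge\log|w^N|/\overline B$, which tends to infinity. Passing to the limit in \eqref{sub} shows that $y\in\cY_\kappa$. By dominated convergence,
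\[
T(w^N)=\int_{-S_N}^0\exp\Big(-\int_s^0\beta\big(\phi_{s'}(\pi(w^N))\big)\,\dd s'\Big)\dd s\to T^y,
\]
and hence $V_t(w^N)\to v^y(t)$ for each $t>0$. Lemma \ref{track} gives $\EE_{\eta^N}[d(n(t),V_t(w^N))^2]\le K$ for $t\le T(w^N)$. By monotonicity, the distance at any later time exceeds that at $T(w^N)$ by at most $2$. So the bound holds for all $t$, and the laws of $n(t)$ are tight.

By a diagonal argument, every subsequence has a further one along which the law of $n(1/l)$ converges for each $l\in\mathbb N$. By the Markov property the path laws on each $[t,\infty)$ then converge in total variation, and the limits define a Markov law on $(0,\infty)$. This law satisfies \eqref{follow} by Fatou's lemma, and therefore has $\sigma(0+)=\infty$. By Corollary \ref{unique} it does not depend on the subsequence. Every $y\in\cY_\kappa$ arises in this way, from $w^N=v^y(1/N)$ and $\eta^N=\lfloor w^N\rfloor$. This proves existence, uniqueness and (i).

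For (ii), let $y_N\to y$ in $\cY_\kappa$. Using (i), choose $w^N$ on the path $v^{y_N}$, with $|w^N|\ge N$, such that $\PP_{\lfloor w^N\rfloor}(n(t)=\nu)$ is within $1/N$ of $\PP^{y_N}(n(t)=\nu)$. Now apply (i) to this sequence.

For (iii), define $t_j\downarrow0$ by $|v^y(t_j)|=\theta^{-j}$. Suppose that $t\in[t_{j+1},t_j]$ and $d(n(t),v^y(t))\le L$, which has probability at least $1-K/L^2$. For large $j$, \eqref{lip} and repeated use of Lemma \ref{contract} give
\[
d\big(V_{t_i-t}(n(t)),v^y(t_i)\big)\le KL\,2^{i-j},\qquad i=j,j-1,\dots,1.
\]
The lemma applies at each step once $KL2^{-j}\le\varepsilon_0$, because $2^i\le\theta^{-i/2}$. Take $i=1$. The map $\pi$ is constant along solutions, and it is defined and continuous near $v^y(t_1)$ since $\beta(y)>0$. The claim follows.
\end{proof}

\begin{lemma}\label{mix}
Suppose that all rates are positive and that $\QQ$ is an entrance law with
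\begin{equation}\label{tight}
\lim_{\kappa\downarrow0}\liminf_{t\downarrow0}\QQ(n(t)\in\cN_\kappa)=1 .
\end{equation}
Then $\QQ=\int\PP^y\mu(\dd y)$ for a unique probability measure $\mu$ on $\cY$.
\end{lemma}

\begin{proof}
Choose $t_l\downarrow0$ so that, for each $\kappa\in\{1,1/2,1/3,\dots\}$, the measures $\QQ(\pi(n(t_l))\in\cdot\,,\ n(t_l)\in\cN_\kappa)$ converge weakly to some $\mu_\kappa$. By Lemma \ref{build}(i), $\mu_\kappa$ is carried by $\cY_\kappa$. By \eqref{tight}, $\mu_\kappa$ increases to a probability measure $\mu$ as $\kappa\downarrow0$.

Fix $t$, $\nu$ and $\kappa$, and extend $f(y)=\PP^y(n(t)=\nu)$ continuously from $\cY_\kappa$ to $\Sk$. By Lemma \ref{build}(i) and compactness, $\PP_\eta(n(t)=\nu)-f(\pi(\eta))\to0$ as $|\eta|\to\infty$ in $\cN_\kappa$. Right-continuity and the Markov property at $t_l$ give
\[
\QQ(n(t)=\nu)=\lim_l\QQ(n(t+t_l)=\nu)\ge\int\PP^y(n(t)=\nu)\,\mu_\kappa(\dd y).
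\]
Let $\kappa\downarrow0$. Both sides then sum to one over $\nu$, so they are equal, and the representation follows. It is unique because, by Lemma \ref{build}(iii), $\mu$ must be the limit law of $\pi(n(t))$ as $t\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S2}

By Lemma \ref{rest}, $x^*\in\cY$. We set $\PP^*=\PP^{x^*}$. Since $v^{x^*}(t)=x^*/(\beta(x^*)t)$, \eqref{follow} reads
\[
\EE^*\big[d(t\,n(t),x^*/\beta(x^*))^2\big]\le Kt .
\]
Thus $t\,n(t)\to x^*/\beta(x^*)$ almost surely along $t=\rho^j$, for each $\rho\in(0,1)$. As $n$ is monotone, letting $\rho\uparrow1$ gives almost sure convergence as $t\downarrow0$. In what follows, $x(s)=\phi_s(r_0)$, and $\cO$ is the neighbourhood of $x^*$ from Lemma \ref{rest}.

\begin{proof}[Proof of (a)--(d)]
Put $x^N(s)=\phi_s(\arg\eta^N)$ and $2\kappa_0=\inf_{s\ge0}\min_i[Bx(s)]_i>0$. We claim that
\begin{equation}\label{close}
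\sup\big\{|x^N(s)-x(s)|:s\le(2/\kappa_0)\log N\big\}\to0 .
\end{equation}
If $r_0$ is regular, this holds even with the supremum over all $s\ge0$. In the other case, use \eqref{local} with $\lambda(x^*)\le0$ and $\varepsilon<\alpha\kappa_0/2$. After a fixed time, $\sqrt x$ stays in the ball of half the radius. By induction over steps of length $S$, the path $\sqrt{x^N}$ is in the full ball at the start of each step, and $d(x^N(s),x(s))\le KN^{-\alpha}e^{\varepsilon s}$ throughout the stated range. This proves \eqref{close}.

By \eqref{close} and \eqref{mass}, for large $N$ the solution from $\eta^N$ reaches $\Sk$ at a dilated time $S_N$ between $(\log N)/\overline B$ and $(\log N)/\kappa_0$. Moreover $x^N$ lies in $\cO$ from a fixed time until $S_N$. So $\eta^N\in\cN_\kappa$ for a fixed $\kappa$, and $\pi(\eta^N)=x^N(S_N)\to x^*$. Lemma \ref{build}(i) gives (a).

On $\{\sigma(t)>m\}$, the variable $r(\gamma_m)$ is a function of the path after $t$, and $\PP^*(\sigma(t)>m)\to1$ as $t\downarrow0$. So (a) implies that the inner limit in (b) is $\EE^*[|r(\gamma_m)-x^*|]$. This tends to zero, because $\gamma_m\downarrow0$ and $r(0+)=x^*$ under $\PP^*$. Thus (a) implies (b).

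Corollary \ref{dilated} bounds the distance from $R$ to $x^N$ up to $\Gamma_m$. It also shows that $\Gamma_m\le S_N+K$ with probability at least $1-K/\sqrt m$. Together with \eqref{close}, this gives (c).

For (d), any weak limit starts from $(r_0,0)$ and, by (a), is governed by $\PP^*$ at positive times. Right-continuity at zero forces $r_0=x^*$. Conversely, let $r_0=x^*$. On $\{\sigma(t)>m\}$,
\[
\sup_{t'\le t}\big(|r(t')-x^*|+\sigma(t')^{-1}\big)\le\sup_{s\le\Gamma_m}|R(s)-x^*|+1/m .
\]
By (a) and (c), the left-hand side tends to zero in probability as $N\to\infty$ and then $t\downarrow0$. It also tends to zero under $\PP^*$, if the path is given the initial value $(x^*,0)$. By (a) the two processes can be coupled to agree after time $t$ with probability tending to one. This proves the convergence.
\end{proof}

\begin{proof}[Proof of the converse]
Suppose that $r_0$ is not regular. Take $\varepsilon>0$ small, with $\{x\in\Sk:|x-x^*|\le\varepsilon\}\subset\cO$, and take $s_*$ with $|x(s)-x^*|<\varepsilon/2$ for $s\ge s_*$. Then there are $r^j\to r_0$ such that $x^j(s)=\phi_s(r^j)$ reaches distance $\varepsilon$ from $x^*$ at a first time $S_j>s_*$. By continuous dependence, $S_j\to\infty$, and for large $j$ the solution $x^j$ is $\kappa$-subcritical on $[0,S_j]$, with $\kappa$ fixed. Since $x^*$ is a rest point, Gr\"onwall's lemma gives $|x^j(s)-x^*|\ge\varepsilon e^{-K|s-S_j|}$ for all $s$.

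For $m\ge4$ put
\[
w^{j,m}=\frac m4\exp\Big(\int_0^{S_j}\beta(x^j)\Big)r^j,\qquad\eta^{j,m}=\lfloor w^{j,m}\rfloor .
\]
The solution from $w^{j,m}$ has mass $m/4$ at dilated time $S_j$. By Corollary \ref{dilated}, for large $j$ we have $|\Gamma_m-S_j|\le K$ with probability at least $1-K/\sqrt m$, and therefore
\[
\EE_{\eta^{j,m}}[|r(\gamma_m)-x^*|]\ge c-K/\sqrt m,
\]
with $c$ and $K$ independent of $j$ and $m$. Choose a sequence of pairs $(j,m)$ in which every $m\ge4$ occurs infinitely often, $j\to\infty$, and $|\eta^{j,m}|$ is strictly increasing. Complete these states to a sequence tending to $(r_0,0)$. Along it (b) fails, and hence so does (a). Since $S_j\to\infty$ and $x(s)\to x^*$, (c) fails too.
\end{proof}

\begin{proof}[A point which is not regular]
Take $k=4$ and
\[
B=\begin{pmatrix}2&5&4&3\\3&4&4&3\\1&7&4&3\\3&3&3&3\end{pmatrix}.
\]
This matrix is invertible and $Be_4=3\cdot\mathbf 1$, so $A^{-1}\mathbf 1/\mathbf 1^TA^{-1}\mathbf 1=e_4$. For a solution in $\Sk_+$, put $p=x_2/x_1$, $q=x_3/x_2$ and $g=x_2/x_4$. In the time $\ell=\int x_2\,\dd s$, equation \eqref{rep} becomes
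\[
p'=p-1,\qquad q'=q(2/p-3),\qquad g'=-g(1+q).
\]
With $\varepsilon=1-p(0)$, its solution is
\[
p=1-\varepsilon e^\ell,\qquad q=q(0)p(0)^2e^{-\ell}p^{-2},\qquad g=g(0)\exp\Big(-\ell-\int_0^\ell q\Big).
\]
Note that $(x_1,x_2,x_3)/x_4=(g/p,g,gq)$. If $\varepsilon\le0$, this vector tends to zero as $\ell\to\infty$. If $\varepsilon>0$, then $p$ vanishes linearly at a finite value of $\ell$, near which $g\le Ke^{-c/p}$, so the vector again tends to zero. In both cases $s=\int\dd\ell/x_2\to\infty$. Hence every solution in $\Sk_+$ converges to $e_4$.

Now take $q(0)=g(0)=1$ and let $\varepsilon\downarrow0$, so that the initial point tends to the barycentre. Run the solution until $p=\varepsilon$. The part of $\int q$ on which $p\ge1/2$ is at most $4$. On the remaining part, $e^{-\ell}\le2\varepsilon$ and $|p'|\ge1/2$, so it is at most $4\varepsilon\int_\varepsilon^{1/2}p^{-2}\dd p\le4$. At the final time $e^{-\ell}\ge\varepsilon$, and thus $x_1/x_4=g/p\ge e^{-8}$. The corresponding value of $s$ tends to infinity, since $|\dd\log p/\dd s|\le1$. So the barycentre is not regular.
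\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S3}

The first assertion of the theorem is contained in Lemma \ref{build}. From now on all rates are positive. The main remaining task is to rule out entrance through a rest point that is not subcritical. The idea that noise expels a process from an unstable point is that of Pemantle \cite{Pem}, although here it only operates from the threshold $\beta/2$ upwards.

Under an entrance law put $r^{(l)}=r(\gamma_l)$, and let $(\mathcal F_t)$ be the natural filtration. Given $\mathcal F_{\gamma_l}$, and writing $r=r^{(l)}$, \eqref{rates} shows that
\begin{equation}\label{jump}
r^{(l-1)}-r=\frac{r-e_i}{l-1}\quad\text{with probability}\quad\frac{r_i[Br]_i}{\beta(r)}+O(1/l).
\end{equation}
Conditioning an entrance law on an event $\{r(0+)=z\}$ of positive probability gives another entrance law, as this event belongs to $\mathcal F_t$ for all $t>0$.

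\begin{lemma}\label{super}
If $z$ is a supercritical rest point, then $\QQ(r(0+)=z)=0$ for every entrance law $\QQ$.
\end{lemma}

\begin{proof}
Suppose not. By conditioning we may assume that $r(0+)=z$ almost surely. Put $b=\beta(z)$. The total jump rate with $l$ blocks is asymptotic to $bl^2$. The strong law for standard exponential variables and summation by parts give $m\gamma_m\to1/b$, so that
\begin{equation}\label{speed}
t\,n(t)\to z/b\quad\text{almost surely as }t\downarrow0 .
\end{equation}

Let $t_j=e^j$ for integers $j\le0$. The derivative of $\Phi_{t_{j+1}-t_j}$ at $\sqrt{z/(bt_j)}$ is $\Lambda=\exp(DG(\sqrt z)/b)$, where
\[
DG(\sqrt z)=-\tfrac12\diag(Bz)-\diag(\sqrt z)B\diag(\sqrt z).
\]
The vector $\sqrt z$ is an eigenvector of this matrix, and modulo $\sqrt z$ the linearisation of \eqref{sphere} is $DG(\sqrt z)+(b/2)\mathrm{Id}$. So $\Lambda$ has spectral radius greater than one. If $I$ is the support of $z$, then $\Lambda$ preserves $\mathbb R^I$ and acts on $\mathbb R^{I^c}$ as a diagonal contraction.

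Choose $\rho>1$ below the spectral radius and different from the modulus of every eigenvalue. Split $\mathbb R^I=E^+\oplus E^-$ according to whether the eigenvalues have modulus above or below $\rho$. There are $\alpha\in(0,\rho-1)$ and norms on $E^\pm$ in which $\Lambda$ expands $E^+$ by a factor at least $\rho+\alpha$ and has norm at most $\rho-\alpha$ on $E^-$. For $w=w^++w^-+w^0$, with $w^0\in\mathbb R^{I^c}$, and a weight $\omega\in(0,1]$, put
\[
\norm{w}_\omega=\norm{w^+}_++\norm{w^-}_-+\omega\norm{w^0},\qquad
\Delta(w)=\norm{w^+}_+-\norm{w^-}_--\omega\norm{w^0}.
\]
If $\Lambda'$ is within $\alpha$ of $\Lambda$ in the associated operator norm, then $\Delta(\Lambda'w)\ge\rho\Delta(w)$. Given $\omega$, scaling provides $\varepsilon\in(0,1]$ such that $D\Phi_{t_{j+1}-t_j}$ is within $\alpha$ of $\Lambda$ on the ball $O_j=\{u:\norm{\sqrt{t_j}\,u-\sqrt{z/b}}\le\varepsilon\}$, for all $j$.

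Fix $i<0$. Let $n$ and $n'$ have law $\QQ$, agree up to time $t_i$, and be conditionally independent afterwards. Put $w_j=\sqrt{n(t_j)}-\sqrt{n'(t_j)}$, and let $F_j$ be the event that both roots lie in $O_j$. By the mean value theorem and Lemma \ref{onestep},
\begin{equation}\label{cone}
\Delta(w_{j+1})\ge\rho\Delta(w_j)-\xi_j\quad\text{on }F_j,
\end{equation}
where $\xi_j\ge0$ vanishes off $F_j$ and has conditional mean at most $K_0$ given both paths up to $t_j$. The constant $K_0$ does not depend on $\omega$ or $\varepsilon$. Put $L=2K_0/(\rho-1)$.

As $i\to-\infty$, \eqref{speed} and \eqref{clt}, with $N=1/t_i$ and time measured in units of $t_i$, show that the $\mathbb R^I$ component of $w_{i+1}$ tends in law to a non-degenerate Gaussian vector. So $\norm{w_{i+1}^+}_+-\norm{w_{i+1}^-}_->L+2$ with probability at least $3\delta$, for some $\delta>0$ and all sufficiently negative $i$. By Lemma \ref{onestep} and \eqref{speed}, $w_{i+1}^0$ is tight. We may therefore fix $\omega$, and then $\varepsilon$, so that $\Delta(w_{i+1})>L+1$ with probability at least $2\delta$. By the conditional Markov inequality, with probability at least $\delta$ we also have $\sum_{j>i}\rho^{i-j}\xi_j\le L$.

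Fix $l\le0$. If this event occurs together with $F_{i+1},\dots,F_l$, then \eqref{cone} gives $\Delta(w_l)\ge\rho^{l-i-1}$. For sufficiently negative $i$ that is impossible, because $O_l$ is bounded. Hence
\[
2\,\QQ\big(\sqrt{n(t_j)}\notin O_j\text{ for some }j\le l\big)\ge\delta\qquad\text{for every }l,
\]
which contradicts \eqref{speed}.
\end{proof}

\begin{lemma}\label{crit}
If $k=2$, the conclusion of Lemma \ref{super} also holds for a critical rest point.
\end{lemma}

\begin{proof}
The vertices are subcritical, since for example $\lambda(e_1)=(B_{1,1}-B_{2,1})/2$ and $\beta(e_1)=B_{1,1}$. So $z\in\Sk_+$. Suppose again that $r(0+)=z$ almost surely, and let $X_l$ be the first entry of $r^{(l)}$. By \eqref{jump}, $X_{l-1}-X_l$ has conditional mean $g(X_l)/l+O(l^{-2})$, where $g$ is smooth, $g(z_1)=0$ and $g'(z_1)=\lambda(z)/\beta(z)=1/2$. Its conditional variance is almost surely asymptotic to $z_1z_2/l^2$.

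Take a smooth function $\psi$ on $[0,1]$ which, near $z_1$, is given by
\[
\psi(x)=(x-z_1)\exp\int_{z_1}^x\Big(\frac1{2g(x')}-\frac1{x'-z_1}\Big)\dd x' .
\]
Then $\psi'(z_1)=1$, and $\psi'g=\psi/2$ near $z_1$. For $Y_l=\sqrt l\,\psi(X_l)$, the increment $Y_{l-1}-Y_l$ has conditional mean $l^{-1/2}(\psi'g-\psi/2)(X_l)+O(l^{-3/2})$. This is almost surely absolutely summable, as the first term vanishes for large $l$. If $M_N$ is the sum of the centred increments over $l=N,\dots,2$, it follows that $Y_N+M_N$ is almost surely bounded in $N$.

The centred increments are bounded, and their conditional variances are asymptotic to $z_1z_2/l$. By the martingale central limit theorem, the conditional law of $M_N/\sqrt{\log N}$ given $\mathcal F_{\gamma_N}$ converges in probability to a normal law with variance $z_1z_2$. Since $Y_N$ is $\mathcal F_{\gamma_N}$-measurable, $(Y_N+M_N)/\sqrt{\log N}$ cannot tend to zero. This is a contradiction.
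\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We begin with case (i). If $x^*\in\Sk_+$ is an ESS, then by definition $h^TA(x^*+h)<0$ for small $h\ne0$ with $\mathbf 1^Th=0$. As $Ax^*$ is a multiple of $\mathbf 1$, condition (i) holds.

Let $w$ be a tangent vector transported by the linearisation of \eqref{sphere} along $u=\sqrt x$, and put $h_i=u_iw_i$. Then $\mathbf 1^Th=0$, and
\[
\dot w_i=\tfrac12(\beta(x)-[Bx]_i)w_i-u_i[Bh]_i+c(s)u_i
\]
for a scalar $c(s)$. With $\underline B=\min_{i,j}B_{i,j}>0$, condition (i) gives
\[
\frac{\dd}{\dd s}\norm{w}^2=\sum_i(\beta(x)-[Bx]_i)w_i^2-2h^TBh\le(\beta(x)-\underline B)\norm{w}^2 .
\]
So every solution is $\kappa$-subcritical with $\kappa=1\wedge(\underline B/2)$. Thus $\cY=\Sk$, every state belongs to $\cN_\kappa$, and Lemma \ref{mix} applies to every entrance law. The convergence criterion follows from Lemma \ref{build}(i), the compactness of $\Sk$ and the fact that the $\PP^y$ are distinct.

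We turn to cases (ii) and (iii). If $k=2$ and there are infinitely many rest points, then the rows of $B$ are equal, every point is a subcritical rest point, and case (i) applies. So we may assume that there are finitely many rest points. In both cases we can add a constant to each column of $B$ to obtain a symmetric matrix $\widetilde B$. The derivative of $f(x)=x^T\widetilde Bx$ along \eqref{rep} is $-2\mathcal V(x)$, where
\[
\mathcal V(x)=\sum_ix_i([Bx]_i-\beta(x))^2
\]
vanishes exactly at the rest points. Hence every backward orbit converges to a rest point, and Lemma \ref{rest} gives the description of $\cY$.

Let $\QQ$ be an entrance law. By \eqref{jump} and Taylor's formula,
\[
\EE_\QQ\big[f(r^{(l-1)})-f(r^{(l)})\big]=-\frac2l\,\EE_\QQ\Big[\frac{\mathcal V(r^{(l)})}{\beta(r^{(l)})}\Big]+O(l^{-2}).
\]
As $f$ is bounded, $\sum_l\mathcal V(r^{(l)})/l<\infty$ almost surely. The steps of $r^{(l)}$ are $O(1/l)$, so $\mathcal V(r^{(l)})\to0$ and $r^{(l)}$ converges to one of the finitely many rest points. By Lemmas \ref{super} and \ref{crit}, the limit is subcritical. It remains to verify \eqref{tight}, and by conditioning we may assume that $r(0+)$ is a fixed subcritical rest point $z$.

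Choose $\varepsilon>0$ with $\{x\in\Sk:d(x,z)\le2\varepsilon\}\subset\cO$, where $\cO$ is given by Lemma \ref{rest}, and let $M>1$. Call $\eta$ bad if $d(\arg V_T(\eta),z)\ge2\varepsilon$ at some time $T\ge0$ with $|V_T(\eta)|\ge M$. The passage from mass $M$ to mass one takes dilated time at most $(\log M)/\underline B$. So every state that is not bad lies in $\cN_\kappa$, for some $\kappa$ depending on $M$.

If $\eta$ is bad, take the first such $T$. With $\PP_\eta$-probability at least $1-K/M$ we have $\sigma(T)\ge M/4$ and $d(r(T),z)\ge\varepsilon$. This is trivial if $T=0$, and otherwise follows from Lemma \ref{track} and \eqref{dist}, with $K$ independent of $M$. By the Markov property, for every $t>0$,
\[
(1-K/M)\,\QQ(n(t)\text{ is bad})\le\QQ\Big(\sup_{l\ge M/4}d(r^{(l)},z)\ge\varepsilon\Big).
\]
The right-hand side tends to zero as $M\to\infty$. This proves \eqref{tight}, and Lemma \ref{mix} completes the proof.
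\end{proof}

\section{Concluding remarks}\label{Srem}

Some convergence assumption on the replicator equation is needed for part (a) of Theorem \ref{T2}. Let $B$ have rows $(2,3,1)$, $(1,2,3)$ and $(3,1,2)$. This is a rock--paper--scissors game, with $\beta\equiv2$ and with $x_1x_2x_3$ conserved, and it falls under case (i) of Theorem \ref{T3}. If $r_0\in\Sk_+$ is not the barycentre, then $\pi(Nr_0)=\phi_{(\log N)/2}(r_0)$ runs round a periodic orbit. For $\eta^N=Nr_0+O(\sqrt N)$, the estimate \eqref{new} holds, yet by Lemma \ref{build} the laws $\PP_{\eta^N}$ oscillate in $\log N$ and have a whole circle of limit points.

Three matters remain open. First, in our example of a point that is not regular, $x^*$ lies on the boundary of the simplex. We do not know whether (H) with $x^*\in\Sk_+$ forces every point to be regular. This is a question about \eqref{rep} alone, and by Lemma \ref{rest}(iii) an exception would require $\lambda(x^*)=0$. Secondly, Theorem \ref{T3} constructs the laws $\PP^y$ for arbitrary rates, but shows that their mixtures exhaust the entrance laws only in the three cases listed. Thirdly, although the type of the terminal block has a limit law under the hypotheses of Theorem \ref{T2} when the rates are positive, we have no formula for it.

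\end{document}
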